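\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs}

\begin{document}

\title{Hadronic loops in the $\Upsilon(6S)\to\chi_{bJ}\phi$ and
$\Upsilon(6S)\to\chi_{bJ}\omega$ transitions from string breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the bottom-meson loops in $\Upsilon(6S)\to\chi_{bJ}V$
($V=\phi,\omega$) with the extended string-breaking vertex studied in lattice
QCD, instead of constant couplings fitted to open-bottom widths. We prove that,
for a large heavy-meson mass, the whole loop factorizes on the mass shell,
including its dispersive part. The $B\bar B$, $B\bar B^*$ and $B^*\bar B^*$
loop functions have a common modulus, which stays finite where an open-bottom
width vanishes. Their phases advance in equal steps $\theta$, fixed by the
string-breaking distance. We obtain all six widths in closed form. Apart from
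normalization, the form factor enters through one slope $1<n<3$. Over this whole
range the leading-order ratios $\mathcal R_{JJ'}=\Gamma_J/\Gamma_{J'}$ are
$\mathcal R^\phi_{10}=0.81$--$0.86$, $\mathcal R^\phi_{20}=2.1$--$2.2$,
$\mathcal R^\phi_{21}\approx2.6$, $\mathcal R^\omega_{10}=1.7$--$2.7$,
$\mathcal R^\omega_{20}=3.4$--$4.8$ and $\mathcal R^\omega_{21}=1.8$--$2.0$.
The summed $\phi$ rate is $3$--$7\%$ of the summed $\omega$ rate, about 50 to
100 times the previous loop estimate of this fraction. The overall
normalization remains cutoff dependent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Transitions to $\chi_{bJ}\omega$ have become a standard probe of the vector
bottomonia above the open-bottom threshold. Belle first saw this final state at
the $\Upsilon(5S)$ energy \cite{He}, and a recent Belle and Belle II scan finds
that it comes from the $\Upsilon(10753)$ \cite{BelleII}. Near the
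$\Upsilon(11020)$, usually identified with the $\Upsilon(6S)$, Belle found
evidence for $\chi_{bJ}\omega$ and set limits on $\chi_{bJ}\phi$ \cite{Yin}.

Such transitions are commonly described by bottom-meson loops
\cite{Meng,Chen,Li}; see Ref.~\cite{Bai} for a current review. For the
$\Upsilon(6S)$, Huang, Wang, Liu, Chen and Matsuki \cite{Huang} calculated the
six $\chi_{bJ}\phi$ and $\chi_{bJ}\omega$ rates and proposed their ratios as a
test of this mechanism. Guo, Mei{\ss}ner and Shen \cite{Guo} gave the
spin-symmetry ratios, $1:3:5$ for an $S$-wave state, and studied their violation
by a $D$-wave admixture. In that work and its update \cite{Luo}, the $S$-wave
component decays through a contact term. A $B_1\bar B^{(*)}$ molecular
interpretation of the $\Upsilon(11020)$ has also been considered \cite{Lu}.

In Ref.~\cite{Huang}, each $\Upsilon(6S)B^{(*)}_{(s)}\bar B^{(*)}_{(s)}$ vertex
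is a constant extracted from a quark-model partial width \cite{Godfrey}. Each
loop is then proportional to the corresponding decay amplitude. For a high
radial excitation, however, the decay amplitude oscillates with momentum
\cite{LeYaouanc}. Its on-shell value fixes the absorptive part of the loop but
not the dispersive part, and the widths do not fix the relative signs.

Here we remove this approximation. We use a vertex that is local in the
heavy-quark separation, as in the string-breaking description of open-flavor
decays \cite{Drummond,Bali,Bulava,Bruschini,Brambilla}. The method is that of
Landau--Zener--St\"uckelberg level crossings, familiar from molecular
predissociation \cite{LZS,Child}, where the analog of our width formula
(\ref{open}) is well known. Precession of a heavy-quark spin under the hyperfine
interaction was discussed by Falk and Peskin \cite{Falk}, and enhanced
spin-symmetry breaking by meson pairs by Voloshin \cite{Voloshin}. To our
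knowledge, the factorization (\ref{main}) of the transition loop, the closed
widths (\ref{width})--(\ref{Q}) and the resulting predictions are new. They need
no open-bottom width and no choice of relative signs for the
$\Upsilon(6S)$ couplings.

Section~\ref{sec2} defines the model and derives the widths.
Section~\ref{sec3} gives the numbers and discusses their accuracy, and
Sec.~\ref{sec4} summarizes. The proof of the factorization and the
polarization sums are in the Appendix.

\section{$\Upsilon(6S)\to\chi_{bJ}\phi$ and $\Upsilon(6S)\to\chi_{bJ}\omega$
transitions via string breaking}\label{sec2}

As in Ref.~\cite{Huang}, we take a pure $^3S_1$ initial state and keep one loop
of noninteracting ground-state mesons. These are an isoscalar
$B^{(*)}\bar B^{(*)}$ pair for $V=\omega$ and a $B_s^{(*)}\bar B_s^{(*)}$ pair
for $V=\phi$. The label $c=0,1,2$ counts the vector mesons in the pair, and the
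thresholds are $E_c=E_1+(c-1)\Delta$, with $\Delta$ the hyperfine splitting. At
leading order the heavy quark and the mesons have a common mass $M$.

The normalized reduced radial function $u$ of the $\Upsilon$ obeys
\begin{equation}
-u''/M+(U-E)u=0 ,
\end{equation}
where $U(r)$ is the static potential. String breaking at separation $\bm r$ has
amplitude $g(r)$. It conserves the heavy spin and creates a light spin-triplet
pair, so an $\Upsilon$ of polarization $\bm e$ couples to
$|\bm e\rangle=e^a\hat r^m/\sqrt{4\pi}$. Here $a$ and $m$ are Cartesian indices
of the heavy and light triplets. Let $\Pi_c$ project on channel $c$. To first
order in $g$, the meson-pair wave function is
$\sum_c\Pi_c|\bm e\rangle\,\psi_c(r)/r$, with
\begin{equation}\label{green}
\psi_c(r)=-\frac{M}{p_c}\int_0^\infty\! dr'\,
\hat\jmath(p_cr_<)\,\hat h(p_cr_>)\,g(r')u(r') .
\end{equation}
In this expression $p_c^2=M(E-E_c)$, and $\hat h(x)=e^{ix}(1/x-i)$ and
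$\hat\jmath=\mathrm{Im}\,\hat h$ are the $P$-wave Riccati functions.

For the other two vertices we keep the heavy-quark Lagrangians
\cite{Casalbuoni} used in Ref.~\cite{Huang}. The $\chi_{bJ}$ couples, with a
$J$-independent strength $G$, to an $S$-wave pair whose heavy and light spins
are both triplets and add up to $J$.\footnote{We use the trace form of the
Lagrangian. The component form printed in Ref.~\cite{Huang} gives summed squared
$S$-wave couplings in the ratio $1:1:4$ for $J=0,1,2$, because its
$\chi_{b2}B^*B^*$ term is symmetrized without a factor $1/2$. We do not know
whether this factor entered the numbers quoted there.}
The meson that contains the light quark has velocity $\bm v=\bm l/M$. It emits
a $V$ of four-momentum $(E_V,\bm q)$ and real polarization $\epsilon^\mu$
through
\begin{equation}\label{vertex}
\kappa_V\left[\epsilon^0-\bm v\cdot\bm\epsilon
-\mu\,\bm\sigma\cdot(\bm B-\bm v\times\bm E)\right],
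\end{equation}
where $\bm\sigma$ acts on the light spin and
\begin{equation}
\bm B=-i\bm q\times\bm\epsilon,\quad \bm E=-i\bm{\mathcal E},\quad
\bm{\mathcal E}=E_V\bm\epsilon-\epsilon^0\bm q .
\end{equation}
The combination $\bm B-\bm v\times\bm E$ is the magnetic field in the meson rest
frame. In the notation of Ref.~\cite{Huang}, $\kappa_\omega=\beta g_V/2$,
$\kappa_\phi=\beta g_V/\sqrt2$ and $\mu=2\lambda/\beta$, which has the sign of a
Dirac moment. For the other meson,
$(\kappa_V,\bm v,\bm\sigma)\to(-\kappa_V,-\bm v,\bm\sigma')$.

The energy integral in the loop puts the spectator on shell. The exchanged meson
then contributes $-K(\Omega_\pm)$ in the two cases, where
\begin{equation}
K(\Omega)=\frac{\mathcal F^2(\Omega)}{\Omega},\qquad
\Omega_\pm=E_b+\frac{(\bm l\mp\bm q/2)^2}{M},
\end{equation}
and $E_b=2M-m_\chi>0$. The monopole form factor of Ref.~\cite{Huang} becomes
$\mathcal F=\delta/(\delta+\Omega)$ with $\delta=\alpha_\Lambda\Lambda_{QCD}$.
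After a Fourier transform in $\bm l$, every amplitude is a sum of spin factors
times integrals
\begin{equation}
L_c=\int_0^\infty f(r)\,\psi_c(r)\,dr ,
\end{equation}
whose kernels $f$ have range $(ME_b)^{-1/2}$.

We evaluate $L_c$ for $h\equiv M^{-1/2}\to0$. The functions $U$ and $g$ and the
quantities $E-E_1$, $E_b$, $m_V$ and $\delta$ stay fixed, and we allow
$\Delta=O(h)$. We assume the following.
\begin{itemize}
\item[(i)] $U$ is smooth on $[0,\infty)$, so any Coulomb core is smoothed. Its
slope is positive and tends to a positive constant, and $U(0)<E_1<E$.
\item[(ii)] $g$ is smooth, and $g$ and $g'$ are bounded. At the string-breaking
distance $r_*$, defined by $U(r_*)=E_1$, we have $g_*\equiv g(r_*)\ne0$.
\item[(iii)] Up to a common factor, $f(r)=h^{-1}F(r/h)$, with
$\int_0^\infty(1+\rho)|F(\rho)|\,d\rho$ bounded uniformly in $h$.
\end{itemize}
In the Appendix we check (iii) for the monopole form factor and prove that
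\begin{equation}\label{main}
L_c=-\frac Mp\,H\,e^{i\varphi_c}\int_0^\infty f(r)\,\hat\jmath(pr)\,dr+O(1).
\end{equation}
Here $p=p_1$, $\varphi_c=\varphi_1-(c-1)\theta$, and
\begin{equation}\label{theta}
H=g_*\sqrt{\frac{2\pi}{T\,U'(r_*)}},\qquad
\theta=\frac{M\Delta\,r_*}{2p},
\end{equation}
with $T$ the classical radial period of the $b\bar b$ pair. The prefactor $MH/p$
grows as $M^{1/4}$, so the relative error in Eq.~(\ref{main}) is $O(M^{-1/4})$.
The remaining integral is the \emph{on-shell} amplitude for the pair to
annihilate into $\chi_{bJ}V$.

Physically, the string breaks at $r_*$ while the heavy quarks move inward. The
real mesons so produced reach the origin after a time $Mr_*/2p$, and during this
time the hyperfine interaction generates the phase $\theta$.

The outgoing flux in Eq.~(\ref{green}) gives, at the same order,
\begin{equation}\label{open}
\Gamma_c^{\rm open}=\nu_c\,\frac{2M}{p_c}\,H^2\sin^2\varphi_c,\qquad
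\nu_c=\tfrac1{12},\tfrac4{12},\tfrac7{12},
\end{equation}
where $\nu_c=\langle\bm e|\Pi_c|\bm e\rangle$. The absorptive part of $L_c$ is
proportional to $\sin\varphi_c$, as unitarity requires. The dispersive part is
proportional to $\cos\varphi_c$, and is therefore \emph{largest where the
open-bottom width vanishes}. A constant coupling fitted to that width would set
the whole loop to zero.

We turn to the spin structure. In a $P$ wave with $C=-1$, a heavy triplet is
always accompanied by a light triplet. Let $P_S$ project these two triplets on
total spin $S=0,1,2$. On $3\times3$ matrices, the $P_S$ select the trace,
antisymmetric and symmetric traceless parts. By the standard recoupling of four
spins \cite{Voloshin}, the $S=2$ state is pure $B^*\bar B^*$ and the $S=1$ state
is pure $B\bar B^*$. The $S=0$ state is $B\bar B$ with probability $3/4$ and
$B^*\bar B^*$ with probability $1/4$. Up to a common factor,
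Eq.~(\ref{main}) thus acts as $\mathcal A=\sum_Sa_SP_S$, with
\begin{equation}\label{aS}
a_0=\tfrac34e^{i\theta}+\tfrac14e^{-i\theta},\qquad a_1=1,\qquad
a_2=e^{-i\theta}.
\end{equation}

On shell, $\Omega_\pm=E_V\mp\bm v\cdot\bm q+O(1/M)$. To first order in $\bm v$,
the form factor therefore enters only through $K\equiv K(E_V)$ and
\begin{equation}
n=-\left.\frac{d\ln K}{d\ln\Omega}\right|_{E_V}=1+\frac{2E_V}{E_V+\delta}.
\end{equation}
All cutoffs $0<\alpha_\Lambda<\infty$ give $1<n<3$. Between light triplets, both
$\sigma^k$ and $\sigma'^k$ have the matrix elements $-i\varepsilon_{km'm}$. When
the two emission terms are added, the part of order $v^0$ cancels, and we find
\begin{eqnarray}\label{T}
\mathcal T_{m'm}&=&2G\kappa_VK\Big[\bm v\cdot\tilde{\bm\epsilon}\;\delta_{mm'}
-\mu\,(v_m\mathcal E_{m'}-\mathcal E_mv_{m'})\nonumber\\
&&+\frac{n\mu}{E_V}\,(\bm v\cdot\bm q)(q_m\epsilon_{m'}-\epsilon_mq_{m'})\Big],
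\end{eqnarray}
where $\tilde{\bm\epsilon}=\bm\epsilon-n\epsilon^0\bm q/E_V$. The second term
comes from $\bm v\times\bm E$. It is of leading order and is numerically
important, since $\mu E_V\approx1.3$.

Applying Eq.~(\ref{T}) to the state (\ref{aS}) and summing over polarizations,
as detailed in the Appendix, gives
\begin{equation}\label{width}
\Gamma_J=\frac{(G\kappa_VK\,p\,g_*)^2}{81\pi\,T\,U'(r_*)}\,(2J+1)\,q_J\,w_J ,
\end{equation}
where $q_J$ is the $V$ momentum. The reduced rates are
\begin{equation}\label{wJ}
w_J=Q_J(\zeta_L,\gamma_L)+2Q_J(1,\gamma_T)+\xi^2\tau\,m_J ,
\end{equation}
with $m_J=0,\frac14,\frac9{20}$ for $J=0,1,2$, and
\begin{eqnarray}
&&\tau=1-\cos\theta,\quad \xi=\frac{n\mu q^2}{E_V},\quad
\zeta_L=\frac{E_V^2-nq^2}{m_VE_V},\nonumber\\
&&\gamma_L=\mu m_V,\quad \gamma_T=\mu E_V-\xi/2 .
\end{eqnarray}
In terms of $D=\zeta-2\gamma$, the functions $Q_J(\zeta,\gamma)$ are
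\begin{eqnarray}\label{Q}
Q_0&=&D^2+\tau\zeta\,(\zeta/2-2D)+\tfrac34\tau^2\zeta^2,\nonumber\\
Q_1&=&D^2+\tau\gamma\,(3D+\gamma/2)+2\tau^2\gamma^2,\\
Q_2&=&D^2+\tau\gamma\,(D+\gamma/2).\nonumber
\end{eqnarray}
The first term of Eq.~(\ref{wJ}) is the longitudinal rate, and the rest is the
transverse rate. At $\theta=0$ the three $w_J$ are equal, and we recover $1:3:5$.
The phase $\varphi_1$, which locates the nodes and is sensitive to the details of
the potential, has dropped out.

A convenient measure of the spin-symmetry violation is
\begin{equation}\label{D}
\mathcal D=\frac{2w_0-3w_1+w_2}{w_0}
=2-\frac{q_0}{q_1}\mathcal R_{10}+\frac{q_0}{5q_2}\mathcal R_{20}.
\end{equation}
It is governed by the identity
\begin{equation}\label{Did}
2Q_0-3Q_1+Q_2=3\tau(5\gamma^2-\zeta^2)+\tfrac32\tau^2(\zeta^2-4\gamma^2).
\end{equation}

\section{Numerical Results}\label{sec3}

We take the masses from Ref.~\cite{PDG}, with $m_\Upsilon=11.000$~GeV. As in
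Ref.~\cite{Huang}, $\beta=0.9$ and $\lambda=0.56$~GeV$^{-1}$, so that
$\mu=1.244$~GeV$^{-1}$.

The string-breaking parameters are those of Bulava \textit{et al.}
\cite{Bulava}, extrapolated to physical quark masses. They find
$U=U_0+\sigma r-0.434/r$ with $\sqrt\sigma=445$~MeV. The mixing elements are
$\sqrt2g_l$ and $g_s$, with $g_l=35.0$~MeV and $g_s=18.3$~MeV, and the crossings
lie at $1.211$ and $1.336$~fm. We evaluate $w_J$ and $K$ at the spin-averaged
mass $m_\chi=9.900$~GeV, and use the physical $q_J$ for the phase space.
Table~\ref{tab1} lists the inputs. The results in Table~\ref{tab2} follow by
direct substitution. Since $w_J$ is quadratic in $n$, the three rows for each
meson determine it for every cutoff.

\begin{table}[t]
\caption{Inputs and the resulting angle $\theta$.}\label{tab1}
\begin{tabular}{lcc}
\toprule
 & $\omega$ & $\phi$\\
\midrule
$M$ (GeV) & 5.302 & 5.391\\
$\Delta$ (MeV) & 45.2 & 48.5\\
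$p$ (GeV) & 1.462 & 1.089\\
$r_*$ (GeV$^{-1}$) & 6.137 & 6.770\\
$g_*$ (MeV) & 49.5 & 18.3\\
$U'(r_*)$ (GeV$^2$) & 0.2095 & 0.2075\\
$E_V$ (GeV) & 1.0728 & 1.0922\\
$q^2$ (GeV$^2$) & 0.5384 & 0.1537\\
$q_0,q_1,q_2$ (MeV) & 786, 743, 718~ & ~484, 410, 360\\
\midrule
$\theta$ & 0.503 & 0.813\\
$\tau$ & 0.124 & 0.313\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Leading-order reduced rates and ratios. The rows $\theta=0$ are the
spin-symmetry limit. For Ref.~\cite{Huang}, $\mathcal D$ is obtained from the
published ratios with the $q_J$ of Table~\ref{tab1}.}\label{tab2}
\begin{tabular}{llccccccc}
\toprule
 & & $w_0$ & $w_1$ & $w_2$ & $\mathcal R_{10}$ & $\mathcal R_{20}$ &
$\mathcal R_{21}$ & $\mathcal D$\\
\midrule
$\phi$ & $n=1$ & 10.86 & 3.45 & 6.23 & 0.81 & 2.13 & 2.65 & 1.62\\
 & $n=2$ & 9.96 & 3.23 & 5.78 & 0.82 & 2.16 & 2.63 & 1.61\\
 & $n=3$ & 9.21 & 3.12 & 5.48 & 0.86 & 2.21 & 2.57 & 1.58\\
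 & $\theta=0$ & & & & 2.54 & 3.72 & 1.47 & 0\\
 & Ref.~\cite{Huang} & & & & 0.74 & 3.28 & 4.43 & 2.0\\
\midrule
$\omega$ & $n=1$ & 4.60 & 2.73 & 3.47 & 1.68 & 3.44 & 2.05 & 0.97\\
 & $n=2$ & 4.21 & 3.15 & 3.72 & 2.12 & 4.04 & 1.90 & 0.64\\
 & $n=3$ & 6.06 & 5.72 & 6.33 & 2.67 & 4.76 & 1.78 & 0.22\\
 & $\theta=0$ & & & & 2.84 & 4.56 & 1.61 & 0\\
 & Ref.~\cite{Huang} & & & & 4.11 & 7.06 & 1.72 & $-0.8$\\
\bottomrule
\end{tabular}
\end{table}

The $\phi$ ratios change by less than $7\%$ over all cutoffs. Relative to
$\chi_{b0}\phi$, the $\chi_{b1}\phi$ rate is three times smaller than spin
symmetry would give. The $\omega$ ratios depend more on $n$, because $q$ is
larger. For both mesons and every $n$, $w_1$ is the smallest reduced rate and
$\mathcal D>0$. The $\omega$ ratios of Ref.~\cite{Huang} give $\mathcal D<0$, so
the two treatments of the $\Upsilon$ vertex can be distinguished by a sign.

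The cutoff also largely cancels between $\phi$ and $\omega$. With a
flavor-symmetric $\chi_{bJ}$ coupling, as assumed in Ref.~\cite{Huang}, the
isoscalar pair has $G_\omega=\sqrt2G_\phi$. The product $G\kappa_V$ is then the
same for both mesons. The period $T$ cancels, and the two values of $E_V$ differ
by only $2\%$, so $K_\phi/K_\omega\simeq0.982^n$. Equation~(\ref{width}) gives
\begin{equation}\label{phiomega}
\frac{\sum_J\mathcal B[\Upsilon(6S)\to\chi_{bJ}\phi]}
{\sum_J\mathcal B[\Upsilon(6S)\to\chi_{bJ}\omega]}=0.069,\ 0.058,\ 0.031
\end{equation}
for $n=1,2,3$. The corresponding value in Ref.~\cite{Huang} is
$6.7\times10^{-4}$ at $\alpha_\Lambda=1.15$. Flavor breaking in $G$ would rescale
Eq.~(\ref{phiomega}) but leave Table~\ref{tab2} unchanged.

The absolute rates still depend on $GK$, which we do not determine. For
orientation we take $|G\kappa_V|\approx55$~GeV$^{-1/2}$,
$\Lambda_{QCD}=0.22$~GeV and $\alpha_\Lambda=0.45$--$1.15$, as implied by the
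choices of Ref.~\cite{Huang}. The linear part of the lattice potential gives
$T\approx29$~GeV$^{-1}$. For a total width of $24$~MeV, the summed branching
ratios are then $(0.7$--$16)\times10^{-3}$ for $\omega$ and
$(0.2$--$6)\times10^{-4}$ for $\phi$.

Equation~(\ref{open}) offers a rough cross-check of $\theta$. If the three
$\sin\varphi_c$ have the same sign, the quantities
$y_c=(p_c\Gamma_c^{\rm open}/\nu_c)^{1/2}$ obey
\begin{equation}
y_0+y_2=2y_1\cos\theta,\qquad 2MH^2=\frac{y_1^2-y_0y_2}{\sin^2\theta}.
\end{equation}
The quark-model widths used in Ref.~\cite{Huang} are $(1.32,7.59,5.89)$~MeV for
nonstrange and $(0.00131,0.136,0.310)$~MeV for strange mesons. With momenta at
$11.02$~GeV they give $\theta=0.72$ and $0.87$, comparable to our $0.50$ and
$0.81$. They also give $H_\phi^2/H_\omega^2\approx0.018$, against $0.14$ from the
lattice. A factor of about eight in the enhancement (\ref{phiomega}) is thus due
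to the lattice input. We have not apportioned the rest between the new vertex and
the other differences from the relativistic calculation of Ref.~\cite{Huang}.

Equation~(\ref{main}) is an asymptotic statement, and we can only estimate its
accuracy at the physical mass. The endpoint terms neglected in the Appendix
describe the virtual meson cloud $gu/(U-E_c)$. Its amplitude relative to the real
wave is about
\begin{equation}
\frac{g(r)}{g_*}\,\frac{p}{E_1-U(r)}\sqrt{\frac{U'(r_*)}{\pi Mk(r)}},
\qquad k^2=M(E-U).
\end{equation}
At $r=0.3$~fm this is $0.09$ for $\omega$ and $0.06$ for $\phi$, if $g$ is
constant as in the fit of Ref.~\cite{Bulava}. The short-distance form of $g$ is
not settled. The large peak near $0.2$~fm reported in Ref.~\cite{Bali} could make
this term important.

The nearby classical turning point is less of a concern. For a linear potential,
the stationary-phase value of the Fourier transform of the Airy function is
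exact. Other corrections are set by $1/(pr_*)\lesssim0.14$,
$\Delta/[2(E-E_1)]\lesssim0.11$ and $E_V/M\approx0.2$. Higher loops are
controlled by the crossing probability $\pi Mg_*^2/[pU'(r_*)]\lesssim0.13$. We
therefore expect errors of some $20$--$30\%$ in the ratios of Table~\ref{tab2},
and larger ones in Eq.~(\ref{phiomega}). This is not a bound, and it does not
cover meson--meson forces, a $D$-wave admixture or $B_1\bar B^{(*)}$ loops.

The present data \cite{Yin} are not decisive. The limits on the $\phi$ modes
correspond to branching ratios of order $10^{-3}$ and are compatible with our
range. Belle quotes an estimate $\mathcal R^\omega_{21}=0.4\pm0.2$, below every
entry in Table~\ref{tab2}. However, its fit gives $7.8\pm3.2$ events for
$\chi_{b2}\omega$ and a $\chi_{b1}\omega$ yield consistent with zero, and the
authors state that they cannot tell which of the two modes is present. A
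confirmed value near $0.4$ would exclude the pure $6S$ loop picture used here.

\section{Summary}\label{sec4}

We have evaluated the hadronic loops in $\Upsilon(6S)\to\chi_{bJ}\phi$ and
$\chi_{bJ}\omega$ with a string-breaking vertex, at leading order for a large
heavy-meson mass. In this limit the loops are saturated by real meson pairs
created at the string-breaking distance. Their moduli do not follow the
oscillations of the open-bottom widths, and spin symmetry is broken by a single
calculable angle for each light flavor.

The six fitted $\Upsilon(6S)$ couplings of the earlier treatment are thereby
replaced by lattice quantities, and the widths are given in closed form. The main
predictions are $\Gamma_0:\Gamma_1:\Gamma_2\approx1:0.8:2.2$ for $\phi$, a
positive $\mathcal D$ for both mesons, and a $\phi/\omega$ ratio of several
percent. The last of these makes the $\phi$ modes a much more promising target
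for a Belle II run at $11.0$~GeV than previously thought. The overall
normalization and a controlled calculation of the finite-mass corrections remain
open.

\section*{Appendix}

\textit{The kernel.} We first check assumption (iii). Put $\bm l=\bm l'/h$ and
$\bm r=h\bm\rho$, so that $\Omega_\pm=E_b+(\bm l'\mp h\bm q/2)^2$ and
$\bm v=h\bm l'$. The function $K=\delta^2/[\Omega(\Omega+\delta)^2]$ is rational,
falls as $\Omega^{-3}$, and has poles only at $\Omega\le0$. Its Fourier transform
in $\bm l'$ is therefore $e^{\pm ih\bm q\cdot\bm\rho/2}$ times a radial function
which, together with its gradient, is bounded and decreases exponentially.

A $P$-wave component requires either a factor $\bm v$, which becomes
$h\nabla_\rho$ up to a phase, or a factor $\sin(h\bm q\cdot\bm\rho/2)$. Every
radial kernel is thus a common power of $h$ times a function of $\rho$ with a
uniform exponential bound. This is (iii). Hyperfine splittings shift $E_b$, and
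hence $F$, by $O(h)$, which is within the error of Eq.~(\ref{main}).

\textit{Proof of Eq.~(\ref{main}).} Let $r_t$ be the turning point, $U(r_t)=E$,
and define $r_c$ by $U(r_c)=E_c$, so that $r_c=r_*+O(h)$. Fix
\[
0<R_0<r_*<R_1<R_2<r_t .
\]
By the Liouville--Green approximation \cite{Olver}, uniformly on $[0,R_2]$,
\begin{equation}\label{wkb}
u(r)=\sqrt{\frac{2M}{Tk(r)}}\,\big[\sin\Phi(r)+O(hr)\big],
\end{equation}
where $k^2=M(E-U)$ and $\Phi=\int_0^rk\,dr'$. Normalization gives
$T=[1+O(h)]\,M\!\int_0^{r_t}dr/k$. The quantities $k$, $p_c$, $T$ and $M/p_c$ are
all of order $1/h$, so the prefactor in Eq.~(\ref{wkb}) is of order one. We claim
that, uniformly for $0\le r\le R_0$,
\begin{eqnarray}
\int_0^r\hat h(p_cr')\,gu\,dr'&=&O(\min(h,r)),\label{A}\\
\int_0^\infty\hat h(p_cr')\,gu\,dr'&=&He^{i\varphi_c}+O(h).\label{B}
\end{eqnarray}

On $(0,h)$ the integrand is bounded, since $u=O(r'/h)$ and
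$|\hat h(x)|\le1+1/x$. On $(h,R_2)$ the remainder in Eq.~(\ref{wkb}) contributes
$O(h)$. The main term is a sum of two exponentials with phases $p_cr'\pm\Phi$.
Their amplitudes contain the factor $1/(p_cr')-i$, and have uniformly bounded
size and total variation. On $(h,R_0)$ the derivatives $p_c\pm k$ of the phases
are monotonic and exceed a constant times $1/h$ in modulus. One integration by
parts then bounds the integral over any subinterval by $O(h)$. This proves
Eq.~(\ref{A}).

For $r'>R_0$, insert $1=(1-\eta)+\eta$, where $\eta$ is smooth, vanishes below
$R_1$ and equals one above $R_2$. In the part with $1-\eta$, the phase
$p_cr'+\Phi$ has no stationary point and contributes $O(h)$. The term
$1/(p_cr')$ is itself $O(h)$. What remains is
\[
\frac12\int_{R_0}^{R_2}(1-\eta)\,g\,\sqrt{\frac{2M}{Tk}}\;
e^{i(p_cr'-\Phi)}\,dr' .
\]
The phase is stationary only where $k=p_c$, that is, at $r_c$. Its second
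derivative there is $MU'(r_c)/2p_c>0$. The stationary-phase formula \cite{Olver}
gives
\begin{eqnarray}
&&g(r_c)\sqrt{\frac{2\pi}{TU'(r_c)}}\;e^{i\varphi(E_c)}+O(h),\nonumber\\
&&\varphi(E_c)=\frac\pi4+\int_0^{r_c}(p_c-k)\,dr .
\end{eqnarray}
The last integrand vanishes at $r_c$, so
\[
\frac{d\varphi}{dE_c}=r_c\frac{dp_c}{dE_c}=-\frac{Mr_c}{2p_c},\qquad
\frac{d^2\varphi}{dE_c^2}=O(1/h).
\]
Since $\Delta=O(h)$, we have $\varphi(E_c)=\varphi(E_1)-(c-1)\theta+O(h)$. The
prefactor is $H[1+O(h)]$, with $H$ of order $h^{1/2}$.

The part with $\eta$ contains the turning point. There
$Z\equiv U-E_c-2/(Mr^2)$ is bounded below by a positive constant. Writing
$y(r)=\hat h(p_cr)$, the two radial equations give the exact identity
$(yu'-y'u)'=MZ\,yu$. Hence
\begin{equation}
\int\eta\,g\,yu\,dr=-\frac1M\int\Big(\frac{\eta g}{Z}\Big)'(yu'-y'u)\,dr .
\end{equation}
By (i) and (ii), $(\eta g/Z)'$ has a bounded $L^2$ norm. In addition $y=O(1)$,
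$y'=O(1/h)$, $\|u\|_2=1$ and $\|u'\|_2^2\le M[E-U(0)]$. By the Cauchy--Schwarz
inequality this part is $O(h)$, which proves Eq.~(\ref{B}).

We now insert Eqs.~(\ref{A}) and (\ref{B}), and the imaginary part of
Eq.~(\ref{A}), into Eq.~(\ref{green}). Uniformly for $r\le R_0$,
\begin{equation}
\psi_c(r)=-\frac M{p_c}He^{i\varphi_c}\,\hat\jmath(p_cr)+O(1).
\end{equation}
For $r>R_0$ the crude bound $\psi_c=O(1/h)$ suffices. It holds because
$\hat\jmath(x_<)\hat h(x_>)$ is bounded, and because $\int|u|\,dr=O(1)$ for a
normalized $u$ that decays exponentially beyond $r_t$. By (iii),
$\int|f|\,dr=O(1)$ and $\int r|f|\,dr=O(h)$. The region $r>R_0$ therefore
contributes $O(1)$ to $L_c$.

Finally, $p_c-p=O(1)$ and $\hat\jmath'$ is bounded. Replacing $p_c$ by $p$ thus
changes $\int f\hat\jmath\,dr$ by $O(h)$, and $M/p_c$ by a relative $O(h)$. This
proves Eq.~(\ref{main}).

At large $r$, Eqs.~(\ref{green}) and (\ref{B}) give an outgoing wave of amplitude
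$(M/p_c)[H\sin\varphi_c+O(h)]$. Multiplying its square by $\nu_c$ and by the
relative velocity $2p_c/M$ gives Eq.~(\ref{open}).

\textit{Polarization sums.} In Eq.~(\ref{T}), $\bm v$ acts on the on-shell wave
as $-i\nabla/M$ at the origin, where
$\nabla^i[\hat r^k\hat\jmath(pr)/r]=\delta^{ik}p^2/3$. Up to a phase, the decay
amplitude is
\begin{equation}\label{amp}
\mathcal M_J=\frac{2G\kappa_VKpH}{3\sqrt{4\pi}}\;P_JX ,
\end{equation}
where, in dyadic notation and with Cartesian unit vectors $\hat{\bm k}$,
\begin{eqnarray}\label{X}
X&=&\mathcal A(\bm e\,\tilde{\bm\epsilon})
-\mu\sum_k\mathcal A(\bm e\,\hat{\bm k})\cdot
(\hat{\bm k}\,\bm{\mathcal E}-\bm{\mathcal E}\,\hat{\bm k})\nonumber\\
&&+\frac{n\mu}{E_V}\,\mathcal A(\bm e\,\bm q)\cdot
(\bm q\,\bm\epsilon-\bm\epsilon\,\bm q).
\end{eqnarray}
Put $a_\pm=(a_2\pm a_1)/2$ and $d=(a_0-a_2)/3$. For any vector $\bm t$,
\[
\mathcal A(\bm e\,\bm t)=a_+\,\bm e\,\bm t+a_-\,\bm t\,\bm e
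+d\,(\bm e\cdot\bm t)\,\mathbf 1 .
\]
The sum over $k$ in Eq.~(\ref{X}) is then
\[
(2a_++a_-+d)\,\bm e\,\bm{\mathcal E}-d\,\bm{\mathcal E}\,\bm e
-a_-(\bm e\cdot\bm{\mathcal E})\,\mathbf 1 .
\]
This equals $\sum_Jb_JP_J(\bm e\,\bm{\mathcal E})$, with
\begin{equation}
b_0=2a_1,\quad b_1=\frac{4a_0+3a_1+5a_2}{6},\quad b_2=\frac{a_1+3a_2}{2}.
\end{equation}

Take $\bm q$ along $\hat{\bm z}$. For a longitudinal $V$ we have
$\tilde{\bm\epsilon}=\zeta_L\hat{\bm z}$ and $\bm{\mathcal E}=m_V\hat{\bm z}$,
and the last term of Eq.~(\ref{X}) vanishes. The sum of $\|P_JX\|^2$ over
$\bm e$ is $\frac13(2J+1)|\zeta_La_J-\gamma_Lb_J|^2$.

For $\bm\epsilon=\hat{\bm x}$, let $A_J=a_J-\mu E_Vb_J$. Up to signs, the nonzero
components of $X$ in an orthonormal basis are
\[
\begin{array}{ccl}
\bm e & J & \text{component}\\ \hline
\hat{\bm x} & 0 & (A_0+\xi a_1)/\sqrt3\\
\hat{\bm y} & 1 & (A_1+\xi a_+)/\sqrt2\\
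\hat{\bm z} & 1 & [A_1+\xi(a_2+2d)]/\sqrt2\\
\hat{\bm x} & 2 & (A_2+\xi a_+)/\sqrt2\\
\hat{\bm x} & 2 & [A_2+\xi(a_++2a_-)]/\sqrt6\\
\hat{\bm y} & 2 & (A_2+\xi a_+)/\sqrt2\\
\hat{\bm z} & 2 & (A_2+\xi a_2)/\sqrt2
\end{array}
\]
Define $C_J=A_J+\xi b_J/2=a_J-\gamma_Tb_J$. The $J=0$ numerator is $C_0$, and the
two $J=1$ numerators are $C_1\mp\xi(4a_0-3a_1-a_2)/12$. The four $J=2$ numerators
are $C_2+s\,\xi(a_2-a_1)/4$, with $s=-1,3,-1,1$. The cross terms cancel in each
sum of squares, and $\bm\epsilon=\hat{\bm y}$ contributes equally. Therefore
$\sum\|P_JX\|^2=\frac13(2J+1)w_J$, where, for arbitrary $a_S$,
\begin{equation}
w_J=|\zeta_La_J-\gamma_Lb_J|^2+2|a_J-\gamma_Tb_J|^2+\xi^2N_J ,
\end{equation}
with
\[
N_0=0,\quad N_1=\frac{|4a_0-3a_1-a_2|^2}{72},\quad
N_2=\frac{9|a_2-a_1|^2}{40}.
\]

For the values in Eq.~(\ref{aS}) we have $a_0=\cos\theta+\frac i2\sin\theta$ and
\[
b_0=2,\quad b_1=\frac{1+3\cos\theta-i\sin\theta}{2},\quad
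b_2=\frac{1+3e^{-i\theta}}{2}.
\]
Using $\cos\theta=1-\tau$ and $\sin^2\theta=2\tau-\tau^2$, we find
$|\zeta a_J-\gamma b_J|^2=Q_J(\zeta,\gamma)$ and $N_J=\tau m_J$. This is
Eq.~(\ref{wJ}). With nonrelativistically normalized heavy states, the width is
$\Gamma_J=(q_J/2\pi)\,\frac13\sum\|\mathcal M_J\|^2$. Together with
Eqs.~(\ref{theta}) and (\ref{amp}), this gives Eq.~(\ref{width}).

\end{document}
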